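\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}

\title{Rational quartic surfaces and pencils of plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Two subvarieties of $\P^n$ are Cremona equivalent when a birational
self-map of $\P^n$ carries one birationally onto the other. In
codimension at least two, Mella and Polastri proved that any two
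birational subvarieties are Cremona equivalent, \cite{MP1}. For
hypersurfaces this fails, and the first problem is to decide which
rational hypersurfaces can be transformed into a hyperplane.

The equivalence classes of plane curves are described in \cite{CC} and
\cite{MP2}. Much less is known for surfaces in $\P^3$. Cones are treated
in \cite{Me1}, and the minimal model program gives a criterion for
equivalence to a plane, \cite[Theorem 4.15]{MP2}. There are rational
sextic surfaces that are not equivalent to a plane, \cite{Me3}. In degree
four, on the contrary, Mella proved the following, \cite[Theorem 1]{Me2}.

\begin{Th}\label{th:main}
Every irreducible and reduced rational quartic surface in $\P^3_\C$ is
Cremona equivalent to a plane.
\end{Th}

The proof in \cite{Me2} rests on the criterion of \cite{MP2}, the theorem
on cones, and the classification of the non-rational double points of
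quartics, \cite{Je}, \cite{De}. It needs separate constructions for each
type of isolated singularity, for a double line, for a double conic and
for a double twisted cubic. For quartics $S$ such that $(\P^3,S)$ is log
canonical, Ducat later obtained an equivalence that is also volume
preserving, \cite{Du}. He too starts from the classification of singular
quartics, and he links the resulting families by explicit maps.

This note gives a short proof of Theorem~\ref{th:main} that uses no
threefold minimal model theory and no classification of quartics or of
their singularities. Normal and non-normal surfaces are treated together.
The main observation is that the Cremona class of a surface whose equation
is quadratic in $z$ depends only on the quadratic extension of $\C(x,y)$
that it defines. Projection from a double point thus replaces the quartic
by a surface $z^2=f(x,y)$, and one can arrange that $f$ has degree at most
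$3$ in $y$. Over $\C(x)$ this is a conic or an elliptic curve. A smooth
conic has a point by Tsen's theorem, and the elliptic curve is the generic
member of a pencil of plane cubics. In both cases we reach an equation
that is linear in one variable.

The ingredients are classical. The study of rational quartics as double
planes goes back to Noether, \cite{No}. Lemma~\ref{lem:pencil} is a
standard fact on rational elliptic surfaces, see \cite[IV.1]{Mi}, and we
include its usual proof. The use of a tangent line in
Proposition~\ref{prop:cubic} is taken from the familiar reduction of a
plane cubic to Weierstrass form, see \cite[\S 8]{Cas}. Tsen's theorem is
applied to a different Cremona equivalence, that of a projected del Pezzo
sextic, in \cite{Me3}. What this note adds is the way these facts combine,
through Lemma~\ref{lem:quadratic}, to prove the theorem.

\section{Preliminaries}

The ground field is $\C$, and surfaces are irreducible and reduced. We use
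coordinates $[x:y:z:w]$ on $\P^3$ and describe a surface by its
irreducible equation in the chart $w=1$. Throughout, $k=\C(x)$.

\begin{definition}
Two surfaces $S,S'\subset\P^3$ are \emph{Cremona equivalent}, written
$S\approx S'$, if some birational self-map of $\P^3$ is an isomorphism
near the generic point of $S$ and sends that point to the generic point of
$S'$.
\end{definition}

This is an equivalence relation, and equivalent surfaces are birational.
Besides linear changes of coordinates, we need only two kinds of maps.

\begin{remark}\label{rem:maps}
(a) Let $\alpha,\beta\in\C(x,y)$, with $\alpha\neq0$. The map
$$(x,y,z)\mapsto(x,y,\alpha z+\beta)$$
is an automorphism of $U\times\A^1$ for a dense open $U\subset\A^2$. So it
takes any surface whose equation involves $z$ to an equivalent one. For
instance, it takes $az+b=0$, where $a,b\in\C[x,y]$ and $a\ne0$, to the
plane $z=0$ when $(\alpha,\beta)=(a,b)$. Hence \emph{a surface whose
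equation has degree one in one of the variables is Cremona equivalent to a
plane}. This is the classical linearization of monoids.

(b) Let $S$ be a surface whose equation involves $y$ or $z$. The same
equation, read in $k[y,z]$, defines a curve whose closure we denote by
$S_k\subset\P^2_k$. An element of $\mathrm{PGL}_3(k)$ is an automorphism
of $V\times\P^2$ for a dense open $V\subset\A^1$. Hence \emph{if $S_k$ and
$S'_k$ are projectively equivalent over $k$, then $S\approx S'$}.
\end{remark}

The next lemma turns an abstract birational map into a Cremona
equivalence.

\begin{lemma}\label{lem:quadratic}
Let $S$ and $S'$ be surfaces dominating the $(x,y)$-plane with degree $2$.
If $\C(S)$ and $\C(S')$ are isomorphic over $\C(x,y)$, then $S\approx S'$.
\end{lemma}

\begin{proof}
Identify the two fields, and let $z$ and $z'$ be the third coordinate
functions of $S$ and $S'$. They generate the same quadratic extension of
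$\C(x,y)$. Therefore $z'=\alpha z+\beta$ with $\alpha,\beta\in\C(x,y)$ and
$\alpha\neq0$, and the map of Remark~\ref{rem:maps}(a) takes $S$ to $S'$.
\end{proof}

We now recall why a rational elliptic surface with a section comes from a
pencil of cubics.

\begin{lemma}\label{lem:pencil}
Let $E$ be an elliptic curve over $k$ whose function field is purely
transcendental over $\C$. Then there are coprime ternary cubic forms $G,H$
with coefficients in $\C$ such that $E$ is isomorphic over $k$ to the
curve $(G=xH)\subset\P^2_k$.
\end{lemma}

\begin{proof}
Let $x\colon X\to\P^1$ be the relatively minimal smooth projective
elliptic surface with generic fibre $E$, and let $\Phi$ be a fibre. There
is a section, so no fibre is multiple, and Kodaira's canonical bundle
formula \cite[V.12]{BHPV} reads $K_X\sim(\chi(\O_X)-2)\Phi$. As $X$ is
rational, $K_X\sim-\Phi$. Hence $K_X^2=0$, and by adjunction every smooth
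rational curve on $X$ has self-intersection at least $-2$.

Being a rational surface other than $\P^2$, the surface $X$ has a
birational morphism to a Hirzebruch surface $\F_n$, and the bound on
self-intersections gives $n\leq2$. Since $K_X^2\neq8$, this morphism
factors through the blow-up of a point of $\F_n$. If $n=2$, the same bound
shows that this point is not on the negative section. So for $n=0$ or $2$,
contracting the strict transform of the ruling through the point gives
$\F_1$. In all cases there is a birational morphism
$\sigma\colon X\to\F_1\to\P^2$.

The fibres over $0$ and $\infty$ are disjoint anticanonical divisors, so
$\sigma$ pushes them forward to cubics with no common component. Thus, as
a rational function on $\P^2$, we have $x=G/H$ with $G,H$ coprime cubic
forms. The curve $(G=xH)\subset\P^2_k$ is then integral, with function
field $\C(X)=k(E)$. A plane cubic of geometric genus one is smooth, so
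this curve is isomorphic to $E$.
\end{proof}

For a non-constant squarefree polynomial $f\in\C[x,y]$, let $D_f$ be the
surface $z^2=f(x,y)$. By Gauss's lemma $f$ has no multiple root as an
element of $k[y]$. Small degrees in $y$ are quickly settled.

\begin{lemma}\label{lem:conic}
If $D_f$ is rational and $\deg_yf\leq2$, then $D_f$ is Cremona equivalent
to a plane.
\end{lemma}

\begin{proof}
If $\deg_yf=1$, apply Remark~\ref{rem:maps}(a).

If $\deg_yf=2$, then $(D_f)_k$ is a smooth conic. By Tsen's theorem every
conic over $\C(x)$ has a rational point, so $(D_f)_k$ is projectively
equivalent over $k$ to the conic $z=y^2$. By Remark~\ref{rem:maps}(b),
$D_f$ is equivalent to the surface $z=y^2$, whose equation is linear
in~$z$.

If $\deg_yf=0$, the curve $z^2=f(x)$ is dominated by the rational surface
$D_f$, so it has genus zero. As $f$ is squarefree, its degree is $1$ or
$2$. Exchanging $x$ and $y$, we are in one of the previous cases.
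\end{proof}

\section{Rational quartic surfaces}

We begin with the elliptic case, which is the heart of the proof.

\begin{proposition}\label{prop:cubic}
If $D_f$ is rational and $\deg_yf=3$, then $D_f$ is Cremona equivalent to
a plane.
\end{proposition}

\begin{proof}
The equation $z^2=f$ defines an elliptic curve $E$ over $k$, with
$k(E)=\C(D_f)$. If $O\in E(k)$ is its point at infinity, the function $y$
has polar divisor $2O$. Take $G$ and $H$ as in Lemma~\ref{lem:pencil}, and
consider the surface
$$T:\quad G(s,t,1)=xH(s,t,1)$$
in the affine space with coordinates $(x,s,t)$. Its equation is linear in
$x$, so $T$ is equivalent to a plane. It remains to show that
$T\approx D_f$.

Identify $E$ with the smooth plane cubic $T_k=(G=xH)$. Let $\ell_0$ be a
linear form over $k$ defining the tangent line to $T_k$ at $O$. On $T_k$
it vanishes at least twice at $O$, so $y\ell_0$ is a regular section of
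$\O_{T_k}(1)$. Every such section is the restriction of a linear form,
since $H^1(\P^2_k,\O(-2))=0$. Hence
$$y=\ell_1/\ell_0\quad\text{on }T_k$$
for a linear form $\ell_1$ over $k$. The forms $\ell_0,\ell_1$ are
independent because $y\notin k$. Complete them to a basis
$\ell_0,\ell_1,\ell_2$ of the linear forms.

By Remark~\ref{rem:maps}(b), the map
$(x,s,t)\mapsto(x,\ell_1/\ell_0,\ell_2/\ell_0)$ takes $T$ to an equivalent
surface $T'$. The function field of $T'$ is $k(E)=\C(D_f)$, and under this
identification the first two coordinate functions of $T'$ are the
functions $x$ and $y$ of $D_f$. So $T'$ dominates the $(x,y)$-plane with
degree $[\C(D_f):\C(x,y)]=2$, and Lemma~\ref{lem:quadratic} gives
$D_f\approx T'\approx T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $S$ be a rational quartic. We first find a point of multiplicity $2$
or $3$ on $S$. A smooth quartic has trivial canonical bundle, so $S$ is
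singular. If $S$ has a point of multiplicity $4$, it is a cone over an
irreducible plane quartic. This curve is dominated by $S$, so it has genus
zero, and therefore it has a double or triple point. A general point of
the corresponding line of the cone has the same multiplicity on $S$.

Put a point of multiplicity $2$ or $3$ at $[0:0:1:0]$. Then
$$S=(Az^2+2Bz+C=0),$$
where $A,B,C$ are forms in $x,y,w$ of degrees $2,3,4$, and $A,B$ are not
both zero. If $A=0$, Remark~\ref{rem:maps}(a) applies. Assume $A\neq0$. As
$S$ is irreducible, its discriminant is not a square, so
$$B^2-AC=R^2F$$
with $R$ a non-zero form and $F$ a squarefree form of degree $2$, $4$ or
$6$. For any choice of the linear coordinates $x,y,w$, the polynomial
$f=F(x,y,1)$ is squarefree and non-constant, and $\C(S)=\C(x,y)(\sqrt f)$.
By Lemma~\ref{lem:quadratic} we have $S\approx D_f$. In particular $D_f$
is rational.

\begin{claim}
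The plane curve $F=0$ has a point of multiplicity at least $\deg F-3$.
\end{claim}

If $\deg F\leq4$, any point of the curve will do. Suppose that $\deg F=6$
and that the curve has at worst double points. Let $\pi\colon Y\to\P^2$ be
the double cover branched along it. Then $Y$ is birational to $S$, and
$\omega_Y\cong\pi^*(\omega_{\P^2}\otimes\O(3))\cong\O_Y$. A double point
of a reduced plane curve is analytically $u^2+v^{n+1}=0$, so the
singularities of $Y$ are of type $A_n$. Their minimal resolution is
crepant, see \cite[III.7 and V.22]{BHPV}. Thus $S$ is birational to a
smooth projective surface with trivial canonical bundle. This contradicts
the rationality of $S$ and proves the Claim.

Choose $x,y,w$ so that the point given by the Claim is $[x:y:w]=[0:1:0]$.
Then $\deg_yf\leq3$. By Lemma~\ref{lem:conic} or
Proposition~\ref{prop:cubic}, the surface $D_f$ is Cremona equivalent to a
plane, and so is $S$.
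\end{proof}

\begin{remark}
Once the centre of projection is chosen, the degree of $S$ matters only in
the Claim. In higher degree one can replace the Claim by the theorem of
Noether and Castelnuovo--Enriques, see \cite{Cal}. It says that, after a
birational transformation $\tau$ of the base, a rational double plane is
branched along a quartic, or a sextic with two infinitely near triple
points, or a curve of degree $2n$ with a point of multiplicity at least
$2n-2$. All these curves satisfy the Claim, and $\tau\times\mathrm{id}$
takes any surface dominating the $(x,y)$-plane to an equivalent one. So
the same argument shows that \emph{every rational surface of degree $d$ in
$\P^3$ with a point of multiplicity $d-2$ is Cremona equivalent to a
plane}. The proof of Theorem~\ref{th:main} does not use this remark.
\end{remark}

\begin{example}
Here is a case where the pencil of cubics can be written down. The quartic
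$$S:\quad z^2+(x^3+3xy-1)z-y^3=0$$
has only isolated double points, one of which is $[0:0:1:0]$. The
projection from this point is branched along the sextic
$(x^3+3xyw-w^3)^2+4y^3w^3=0$, which has a triple point at $[0:1:0]$.

Let $\zeta$ be a primitive cube root of unity and set
$m_j=x+\zeta^js+\zeta^{2j}t$, so that
$$m_0+m_1+m_2=3x,\qquad m_0m_1m_2=x^3+s^3+t^3-3xst.$$
The substitution
$$y=\frac{1-x^3}{m_0},\qquad z=\frac{(x^3-1)\,m_1}{m_0}$$
is an element of $\mathrm{PGL}_3(k)$, and it gives
$$z^2+(x^3+3xy-1)z-y^3=-\frac{(x^3-1)^2}{m_0^3}\,(s^3+t^3+1-3xst).$$
So $S$ is equivalent to the surface $s^3+t^3+1=3xst$ swept out by the
Hesse pencil. The map $(x,s,t)\mapsto(s^3+t^3+1-3xst,\,s,\,t)$ takes this
surface to a plane.
\end{example}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

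\bibitem[Cal]{Cal} A. Calabri, \emph{On rational and ruled double planes},
Ann. Mat. Pura Appl. (4) \textbf{181} (2002), 365--387.

\bibitem[CC]{CC} A. Calabri, C. Ciliberto, \emph{Birational classification
of curves on rational surfaces}, Nagoya Math. J. \textbf{199} (2010),
43--93.

\bibitem[Cas]{Cas} J. W. S. Cassels, \emph{Lectures on elliptic curves},
Cambridge University Press, 1991.

\bibitem[De]{De} A. Degtyarev, \emph{Classification of surfaces of degree
four having a nonsimple singular point}, Math. USSR-Izv. \textbf{35}
(1990), 607--627.

\bibitem[Du]{Du} T. Ducat, \emph{Quartic surfaces up to volume preserving
equivalence}, arXiv:2212.02151.

\bibitem[Je]{Je} C. M. Jessop, \emph{Quartic surfaces with singular
points}, Cambridge University Press, 1916.

\bibitem[Me1]{Me1} M. Mella, \emph{Equivalent birational embeddings III:
cones}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{71} (2013),
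463--472.

\bibitem[Me2]{Me2} M. Mella, \emph{Birational geometry of rational quartic
surfaces}, J. Math. Pures Appl. \textbf{141} (2020), 89--98;
arXiv:1905.03976.

\bibitem[Me3]{Me3} M. Mella, \emph{Cremona equivalence and log Kodaira
dimension}, J. Math. Pures Appl. \textbf{204} (2025), 103793.

\bibitem[MP1]{MP1} M. Mella, E. Polastri, \emph{Equivalent birational
embeddings}, Bull. Lond. Math. Soc. \textbf{41} (2009), 89--93.

\bibitem[MP2]{MP2} M. Mella, E. Polastri, \emph{Equivalent birational
embeddings II: divisors}, Math. Z. \textbf{270} (2012), 1141--1161.

\bibitem[Mi]{Mi} R. Miranda, \emph{The basic theory of elliptic surfaces},
ETS Editrice, Pisa, 1989.

\bibitem[No]{No} M. Noether, \emph{Ueber die rationalen Fl\"achen vierter
Ordnung}, Math. Ann. \textbf{33} (1889), 546--571.

\end{thebibliography}

\end{document}
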